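\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{There are no persistent small spheres in odd dimensions other than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface is persistent if Laplace eigenfunctions of infinitely many eigenvalues vanish on it. Bourgain and Rudnick asked which parallels of the two-sphere are persistent. We settle this problem for every sphere of odd dimension $d\geq 3$: apart from the equator, the only persistent parallels are those of $S^3$ whose radius is a rational multiple of $\pi$. Equivalently, we find all circular cones in even-dimensional Euclidean space on which infinitely many independent harmonic functions vanish. The main step is to show that a nonzero number is a root of only finitely many Gegenbauer polynomials $C_k^{(\lambda)}$ when both $k$ and the integer $\lambda\geq2$ vary.
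\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

Let $S^d$ be the unit sphere in $\RR^{d+1}$, with $d\geq2$. We write its points as $(\cos\theta,\omega\sin\theta)$, where $0\leq\theta\leq\pi$ and $\omega\in S^{d-1}$. For $0<\theta<\pi$ the \textit{parallel} $\Sigma_\theta$ is the set of points with first coordinate $\cos\theta$. It is the equator when $\theta=\pi/2$ and a small sphere otherwise.

\begin{definition}
A subset of $S^d$ is called \textit{persistent} if for infinitely many $l$ there is a nonzero spherical harmonic of degree $l$ which vanishes on it.
\end{definition}

Let $\mathcal H_d(\theta)$ be the space of harmonic functions on the unit ball of $\RR^{d+1}$ which vanish on the cone over $\Sigma_\theta$. A harmonic function lies in this space if and only if all of its homogeneous parts do. Hence $\Sigma_\theta$ is persistent if and only if $\mathcal H_d(\theta)$ is infinite-dimensional.

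The Gegenbauer polynomials of index $\lambda$ are defined by
$$
\sum_{k\geq0}C_k^{(\lambda)}(x)T^k=(1-2xT+T^2)^{-\lambda}.
$$
The spherical harmonics of degree $l$ on $S^d$ are the functions
\begin{equation}\label{eq:harmonics}
\sum_{m=0}^{l}(\sin\theta)^m\,C_{l-m}^{(m+\frac{d-1}{2})}(\cos\theta)\,Y_m(\omega),
\end{equation}
where $Y_m$ is a spherical harmonic of degree $m$ on $S^{d-1}$. Persistence of a parallel is therefore a question about common roots of Gegenbauer polynomials in which the degree and the index both vary (cf.\ Armitage \cite{Arm92}). There are two evident examples. The equator is persistent in every dimension, because $C_k^{(\lambda)}(0)=0$ for odd $k$. On $S^3$ every $\Sigma_\theta$ with $\theta\in\pi\QQ$ is persistent, because
\begin{equation}\label{eq:chebyshev}
C_l^{(1)}(\cos\theta)=\frac{\sin(l+1)\theta}{\sin\theta}.
\end{equation}

Bourgain and Rudnick \cite{BR11} proved that on the standard flat torus no real analytic hypersurface of nowhere vanishing Gauss--Kronecker curvature is persistent, and they asked whether a parallel of $S^2$ other than the equator can be persistent. Harmonic functions vanishing on a given quadratic cone are studied in \cite{AK00, LM15, MW19}. In particular, Mangoubi and Weller Weiser \cite{MW19} approached the cone $x^2+y^2=2z^2$ by $2$-adic methods. Greilhuber \cite{Gre24} showed in all dimensions at least three that a generic harmonic quadratic cone carries only a two-dimensional space of harmonic functions; this does not decide the case of circular cones. Recently Deng \cite{Den26a, Den26b} proved the conjectures of Stieltjes on common roots and irreducibility of Legendre polynomials. We also refer to Kadets and Mangoubi \cite{KM26}, and to Nguyen-Dang \cite{Ngu26}, whose work on Jacobi polynomials has an application to spherical harmonics vanishing on a circular cone.

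On $S^2$ the index $\lambda$ is half an odd integer. On odd-dimensional spheres it is an integer, and the arithmetic is different. The powers of $2$ in the denominators of the Legendre polynomials are absent, the number $C_k^{(\lambda)}(\cos\theta)$ is an algebraic integer for $\theta\in\pi\QQ$, and by \eqref{eq:chebyshev} persistent small spheres do exist. For $\lambda=2$ the roots are given by $\tan n\theta=n\tan\theta$ with $n=k+2$, and Cyr \cite{Cyr12} proved that this equation has no solution $\theta\in(0,\pi)\cap\pi\QQ$ with $\theta\neq\pi/2$. We know of no earlier finiteness result in which an integral index is allowed to vary. Our first theorem says that in odd dimensions the two examples above are the only ones.

\begin{theorem}\label{MTH}
Let $d\geq3$ be odd and $0<\theta<\pi$. The parallel $\Sigma_\theta\subset S^d$ is persistent if and only if either $\theta=\pi/2$, or $d=3$ and $\theta\in\pi\QQ$.

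Moreover, there is a finite set $\Theta$, independent of $d$, with the following property. If $\theta\in\pi\QQ$ and $\theta\notin\Theta$, then $\mathcal H_d(\theta)=0$ for all odd $d\geq5$, and every function in $\mathcal H_3(\theta)$ is axially symmetric.
\end{theorem}

For example, the harmonic functions vanishing on the harmonic cone $x_1^2+\dots+x_d^2=d\,x_0^2$ form an infinite-dimensional space when $d=3$, and a finite-dimensional space of polynomials for every odd $d\geq5$. We make no claim about spheres of even dimension. Theorem \ref{MTH} follows from an arithmetic statement.

\begin{theorem}\label{th:roots}
Let $k\geq1$ and $\lambda\geq2$ run over the integers.
\begin{enumerate}
\item For each $x\neq0$ there are only finitely many pairs $(k,\lambda)$ with $C_k^{(\lambda)}(x)=0$.
\item There are only finitely many triples $(k,\lambda,\theta)$ with $\theta\in(0,\pi)\cap\pi\QQ$, $\theta\neq\pi/2$ and $C_k^{(\lambda)}(\cos\theta)=0$.
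\end{enumerate}
\end{theorem}

The set in (2) is not empty, since $C_3^{(4)}(\cos\frac{\pi}{3})=0$.

For integral $\lambda$ the Gegenbauer equation has a second elementary solution, which comes from a Pad\'e approximant to $X^{k+\lambda}$ at $X=1$. We evaluate it at a root of $C_k^{(\lambda)}$ and show that the value is divisible by too many primes to satisfy the product formula. Deng \cite{Den26b} likewise compares real and $p$-adic estimates for an auxiliary polynomial in the Legendre case. Counting the primes that divide Pad\'e approximants with the prime number theorem is a method of Chudnovsky \cite{Chu83}. Our reduction modulo $p$ is an analogue of Schur's congruence for Legendre polynomials (see \cite{Wah52}), and we combine it with Igusa's argument \cite{Igu58} that a differential equation of second order forces simple roots. A separate divisibility argument handles roots of unity when $\lambda$ is much smaller than $k$.

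\section{A proof of Theorems \ref{MTH} and \ref{th:roots}}

For integers $k,r\geq0$ we define $F_{k,r}\in\ZZ[X]$ by
\begin{equation}\label{eq:gen}
\sum_{k\geq0}F_{k,r}(X)T^k=\big((1-T)(1-XT)\big)^{-r-1},
\qquad
F_{k,r}(X)=\sum_{j=0}^k\binom{j+r}{r}\binom{k-j+r}{r}X^j.
\end{equation}
Then $C_k^{(r+1)}(\cos\theta)=e^{-ik\theta}F_{k,r}(e^{2i\theta})$. The polynomial $C_k^{(r+1)}$ has $k$ simple roots in $(-1,1)$. Thus all complex roots of $F_{k,r}$ lie on the unit circle and differ from $1$, and the root $X=-1$ corresponds to $\cos\theta=0$.

From now on $k,r\geq1$, and we put
$$
F=F_{k,r},\qquad n=k+r+1,\qquad N=n+r,\qquad
D=\frac{N!}{k!\,r!^2}=n\binom{n-1}{r}\binom{n+r}{r}.
$$
The ratio of consecutive coefficients in \eqref{eq:gen} shows that $F$ solves the hypergeometric equation with parameters $(-k,r+1;1-n)$, that is,
\begin{equation}\label{eq:ode}
X(1-X)F''+\big(1-n-(r+2-k)X\big)F'+k(r+1)F=0.
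\end{equation}
For a variable $\nu$ we introduce
$$
A_\nu(X)=\sum_{j=0}^r(-1)^j\binom{\nu+r}{j}\binom{\nu-1-j}{r-j}X^j,
\qquad B_\nu(X)=X^rA_\nu(1/X).
$$
Both $r!A_\nu$ and $r!B_\nu$ lie in $\ZZ[\nu,X]$. The polynomials $A=A_n$ and $B=B_n$ lie in $\ZZ[X]$.

\begin{lemma}\label{lem:pade}
We have $(1-X)^{2r+1}F=A-X^nB$ and $A(1)\neq0$. Every root $z$ of $F$ satisfies
\begin{equation}\label{eq:wronski}
A(z)=z^nB(z)\qquad\text{and}\qquad (1-z)A(z)F'(z)=(-1)^{r+1}Dz^{n-1}.
\end{equation}
In particular $A(z)\neq0$. Furthermore, $A_\nu=X^\nu B_\nu$ for all integers $\nu$ with $|\nu|\leq r$.
\end{lemma}

\begin{proof}
By Euler's transformation, $G=(1-X)^{2r+1}F=\sum g_jX^j$ solves the hypergeometric equation with parameters $(-r,-N;1-n)$. This means that
$$
(j+1)(j+1-n)g_{j+1}=(j-r)(j-N)g_j.
$$
Starting from $g_0=\binom{n-1}{r}$, we find that $g_0,\dots,g_r$ are the coefficients of $A$ and that $g_j=0$ for $r<j<n$. We also see that $A$ solves the same equation as $G$. Since $F$ is palindromic, $g_{N-j}=-g_j$, and so $G=A-X^nB$.

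The polynomial $A'G-AG'=A(X^nB)'-A'X^nB$ is divisible by $(1-X)^{2r}$ and by $X^{n-1}$. Its degree is at most $n+2r-1$, and its coefficient of $X^{n-1}$ is $nA(0)B(0)=(-1)^rD$. Therefore
$$
A'G-AG'=(-1)^rDX^{n-1}(1-X)^{2r}.
$$
Comparing orders at $X=1$ gives $A(1)\neq0$, and setting $X=z$ gives \eqref{eq:wronski}.

For fixed $r$, the Taylor coefficients of $A_\nu-X^\nu B_\nu$ at $X=1$ are polynomials in $\nu$. The first $2r+1$ of them vanish for all integers $\nu\geq r+2$, hence for all $\nu$. If $\nu$ is an integer with $|\nu|\leq r$, then $A_\nu-X^\nu B_\nu$ is a power of $X$ times a polynomial of degree at most $2r$, so it is zero.
\end{proof}

We estimate $A(z)$ first at the archimedean places and then at large primes.

\begin{lemma}\label{lem:real}
Let $z=e^{2i\theta_0}$, $0<\theta_0<\pi$, be a root of $F$. Then
$$
\sin\theta_0>\frac rn\qquad\text{and}\qquad |A(z)|^2\leq D\,|1-z|^{2r}.
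$$
\end{lemma}

\begin{proof}
After replacing $z$ by $\bar z$ if necessary, we have $\theta_0\leq\pi/2$. The substitution
$$
U(\theta)=e^{-iN\theta}(\sin\theta)^{-r}A(e^{2i\theta})
$$
turns the hypergeometric equation for $A$ into
$$
U''+QU=0,\qquad Q=n^2-\frac{r(r+1)}{\sin^2\theta},
$$
which is the normal form of the Gegenbauer equation \cite[Section 4.7]{Sze75}. By Lemma \ref{lem:pade}, $\im U=(-1)^{r+1}4^ru$, where $u=(\sin\theta)^{r+1}C_k^{(r+1)}(\cos\theta)$. The function $u$ is positive and increasing for small $\theta>0$, and it stays so as long as $Q\leq0$. Hence $Q(\theta_0)>0$, which proves the first inequality.

The Wronskian $\im(\overline UU')$ is constant. By \eqref{eq:wronski}, its absolute value at $\theta_0$ is
$$
4^r\,|1-z|\,|A(z)F'(z)|=4^rD.
$$
Thus $U$ has no zeros, and we can write $U=\sqrt y\,e^{i\varphi}$ with $y>0$ and $y|\varphi'|=4^rD$. The function $y=|A(e^{2i\theta})|^2(\sin\theta)^{-2r}$ is a polynomial $\sum_{j=0}^ry_js^j$ in $s=(\sin\theta)^{-2}$, and $y_r=A(1)^2>0$. As a sum of squares of solutions, it satisfies $y'''+4Qy'+2Q'y=0$. Since $(s^j)''=(4j^2+2j)s^{j+1}-4j^2s^j$, this gives
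$$
2(j+1)\big(n^2-(j+1)^2\big)y_{j+1}=(2j+1)(r-j)(r+j+1)y_j,\qquad 0\leq j<r.
$$
So all $y_j$ are positive, and $|\varphi'|$ increases on $(0,\pi/2]$. Now $\varphi$ is strictly monotone, and both $\varphi(0+)$ and $\varphi(\theta_0)$ lie in $\pi\ZZ$. It follows that $|\varphi'(\theta_0)|\geq\pi/\theta_0>1$. Hence $y(\theta_0)\leq4^rD$, which is the second inequality.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $p>\sqrt N$ be a prime, and put $a=\fl{r/p}$, $b=\fl{k/p}$ and $c=\fl{N/p}$. Then $\ord_pD=c-b-2a\in\{0,1,2\}$. Let $z\in\overline{\QQ}_p$ be a root of $F$ such that $z$ and $1-z$ are units.
\begin{enumerate}
\item If $\ord_pD=2$, then $|A(z)|_p\leq1/p$.
\item If $\ord_pD=1$ and $F_{b,a}(z)$ is a unit, then $|A(z)|_p=1/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subscript $0$ will denote the least non-negative residue modulo $p$. Since $N=k+2r+1<p^2$, we have
$$
\ord_pD=c-b-2a=\fl{(k_0+2r_0+1)/p}\in\{0,1,2\}.
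$$

(1) Here $N_0=k_0+2r_0+1-2p<r_0$. The coefficients of $A$ are $\pm\binom Nj\binom{k+r-j}{k}$. If $p\nmid\binom Nj$, then $j_0\leq N_0$ by Lucas' theorem. In that case
$$
(r-j)_0=r_0-j_0\geq2p-1-k_0-r_0\geq p-k_0,
$$
so $p\mid\binom{k+r-j}{k}$ by Kummer's theorem. Thus $p$ divides every coefficient of $A$.

(2) Put $s=p-1-r_0$. The assumption $\ord_pD=1$ means that $k_0\leq2s<k_0+p$. Modulo $p$, the generating function \eqref{eq:gen} equals
$$
\big((1-T)(1-XT)\big)^{s}\,\big((1-T^p)(1-X^pT^p)\big)^{-a-1}.
$$
The first factor has degree $2s$ in $T$, so only its coefficient of $T^{k_0}$ contributes to the coefficient of $T^k$. Therefore
$$
F(X)\equiv\Phi(X)\,F_{b,a}(X)^p\pmod p,\qquad
\Phi(X)=(-1)^{k_0}\sum_j\binom sj\binom{s}{k_0-j}X^j.
$$
The reduction of $\Phi$ is nonzero and has degree less than $p$. The reduction of $F_{b,a}^p$ has derivative zero and does not vanish at the residue class $\tilde z$ of $z$. Consequently $\Phi$ solves \eqref{eq:ode} modulo $p$ and vanishes at $\tilde z$, with a multiplicity $e$ satisfying $1\leq e<p$. If $e\geq2$, the coefficient of $(X-\tilde z)^{e-2}$ in \eqref{eq:ode} gives $\tilde z(1-\tilde z)e(e-1)=0$, which is impossible. So $e=1$ and $F'(z)$ is a unit. The claim now follows from \eqref{eq:wronski}.
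\end{proof}

Let $z\neq-1$ be a root of $F$. For a prime $p$ or $p=\infty$, we write $\av{\,\cdot\,}_p$ for the average over the embeddings of $\QQ(z)$ into $\overline{\QQ}_p$ or $\CC$. The product formula reads $\sum_{p\leq\infty}\av{\log|\alpha|}_p=0$ for nonzero $\alpha\in\QQ(z)$. All complex conjugates of $z$ are roots of $F$ and have absolute value one. We can therefore define two non-negative numbers, depending only on $z$, by
$$
h=\sum_{p<\infty}\av{\log^+|z|}_p=\sum_{p<\infty}\av{\log^+|1/z|}_p,
\qquad
\ell=\log2-\av{\log|1-z|}_\infty.
$$
On the unit circle we have $|1+X|\,(|1-X|/2)^3\leq(3/4)^{3/2}$. The product formula for $1+z\neq0$ gives $\av{\log|1+z|}_\infty\geq-h$. Together these yield
\begin{equation}\label{eq:height}
h+3\ell\geq\tfrac32\log\tfrac43>\tfrac37.
\end{equation}
Since $A(z)=z^nB(z)$, at every finite place we have
\begin{equation}\label{eq:finite}
\log|A(z)|\leq r\log^+|z|-n\log^+|1/z|,
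\end{equation}
and the averages of the right-hand side add up to $-(k+1)h$. Lemma \ref{lem:real} gives
\begin{equation}\label{eq:infinite}
\av{\log|A(z)|}_\infty\leq\tfrac12\log D+r(\log2-\ell).
\end{equation}

We next show that $r$ cannot be much smaller than $n$.

\begin{proposition}\label{prop:ratio}
Let $z\neq-1$ be a root of $F$. Then $n/r$ is bounded in terms of $z$ alone. If $z$ is a root of unity of order $q$, then $n/r$ and $q$ are bounded by an absolute constant.
\end{proposition}

\begin{proof}
If $z$ is not a root of unity, then $h>0$ by Kronecker's theorem. We have $D\leq\binom{2n}{r}^3\leq(2en/r)^{3r}$. The product formula for $A(z)$, together with \eqref{eq:finite} and \eqref{eq:infinite}, gives
$$
(n/r-1)h\leq\tfrac32\log(2en/r)+\log2,
$$
and this bounds $n/r$.

Now let $z$ have order $q\geq3$. All implied constants in the rest of the proof are absolute. Since $e^{2\pi i/q}$ is a root of $F$, Lemma \ref{lem:real} gives $q<\pi n/r$. It thus suffices to bound $\xi=\log(n/r)$, and we may assume $n\geq2r$.

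Let $S$ be the set of integers in $[n-r,n+r]$ which are not divisible by $q$, and let $L$ be their least common multiple. Take $m\in S$ and put $\nu=n-m$. By Lemma \ref{lem:pade}, in the ring $\ZZ[z]$ we have
$$
r!A(z)\equiv r!A_\nu(z)=z^\nu r!B_\nu(z)\equiv z^\nu r!B(z)=z^{-m}r!A(z)\pmod m.
$$
So $m$ divides $(z^m-1)\,r!A(z)$. The root of unity $z^m$ is different from $1$. Hence $|z^m-1|_p=1$ for $p\nmid q$, and $|z^m-1|_p\geq p^{-1/(p-1)}$ for $p\mid q$. The number $A(z)$ is a nonzero algebraic integer, and its conjugates are bounded by
$$
\sum_j\binom{n+r}{j}\binom{n}{r-j}=\binom{2n+r}{r}\leq(3en/r)^r.
$$
The product formula now shows that
\begin{equation}\label{eq:lcm-upper}
\log L-\log\gcd(L,r!)\leq r\log(3en/r)+\sum_{p\mid q}\frac{\log p}{p-1}\leq\frac{13}{12}r\xi+O(r),
\end{equation}
because the last sum is at most $\frac1{12}\log q+O(1)$.

Let $\pi(r)$ denote the number of primes up to $r$. Every prime power dividing $L$ is at most $2n$, so $\log\gcd(L,r!)\leq\pi(r)\log(2n)=\pi(r)\xi+O(r)$. We have $\pi(r)\leq r/6$ except for finitely many $r$, and for those $\log r!=O(1)$. In all cases
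\begin{equation}\label{eq:gcd}
\log\gcd(L,r!)\leq\tfrac16r\xi+O(r).
\end{equation}

It remains to bound $L$ from below. Since $q\geq3$, we have $4r/3\leq|S|\leq3r$. A prime power $P>2r$ divides at most one element of $S$. A prime power $P\leq2r$ divides at most
$$
(2r+1)(1-1/q)/P+2\leq|S|/P+3
$$
elements. With the von Mangoldt function $\Lambda$, the estimates of Chebyshev and Mertens give
$$
\log L\geq\sum_{m\in S}\log m-\sum_{P\leq2r}\Lambda(P)\Big(\frac{|S|}{P}+3\Big)\geq|S|\,\xi-O(r)\geq\tfrac43r\xi-O(r).
$$
Comparing this with \eqref{eq:lcm-upper} and \eqref{eq:gcd}, we obtain $\frac1{12}r\xi=O(r)$. Thus $\xi$ is bounded.
\end{proof}

We turn to the range where $k$ and $r$ are comparable. Let $t>0$ and $\rho=1+t$, and let $\mu$ be the measure $dv/v^2$ on $(0,\infty)$. For integers $a,b\geq0$ and $c=b+2a+1$ we define the \textit{cell}
$$
T(b,c)=\{v>0:\ \fl v=b,\ \fl{\rho v}=c\}.
$$
We call this cell \textit{exceptional} if $F_{b,a}(z)=0$, and \textit{regular} otherwise. For $\epsilon\in\{0,1\}$, let $E_\epsilon$ and $R_\epsilon$ be the unions of the exceptional cells and of the regular cells with $b\equiv\epsilon\pmod 2$, respectively.

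\begin{proposition}\label{prop:limit}
Suppose that $z\neq-1$ is a root of $F_{k,r}$ for a sequence of pairs with $k\to\infty$ and $2r/k\to t\in(0,\infty)$. Then
\begin{equation}\label{eq:limit}
\frac{\min(t,6)}{14}+\mu(R_1)\leq\mu(E_0).
\end{equation}
\end{proposition}

\begin{proof}
For large $k$, the finitely many primes at which a conjugate of $z$ or $1-z$ is not a unit are all below $\sqrt N$. By \eqref{eq:finite}, the primes $p\leq\sqrt N$ then contribute at most $-kh$ to the product formula for $A(z)$. They contribute $O(\sqrt N\log N)=o(k)$ to $\log D$, since $p^{\ord_pD}\leq N^2$. Using \eqref{eq:infinite}, we get
\begin{equation}\label{eq:sum}
kh+r(\ell-\log2)\leq\sum_{p>\sqrt N}w_p+o(k),\qquad
w_p=\av{\log|A(z)|}_p+\tfrac12(\ord_pD)\log p.
\end{equation}

Let $p>\sqrt N$ and let $a,b,c$ be as in Lemma \ref{lem:prime}. That lemma and the bound $|A(z)|_p\leq1$ give the following. If $c-b$ is even, then $w_p\leq0$. If $c-b$ is odd, then $c=b+2a+1$ and $w_p\leq\frac12\log p$. If in addition $F_{b,a}(z)$ is a unit at all places above $p$, then $w_p=-\frac12\log p$.

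Fix an integer $M\geq1$. The primes $p\leq k/M$ contribute at most $O(k/M)$ to \eqref{eq:sum}. For $p>k/M$ the pair $(b,a)$ lies in a finite set which does not depend on $k$. Hence, for large $k$, each nonzero number $F_{b,a}(z)$ that occurs is a unit above every such $p$. Since $N/k\to\rho$, the prime number theorem shows that the sum of $\log p$ over the primes belonging to a given cell $T(b,c)$ is $k\mu(T(b,c))+o(k)$. We divide \eqref{eq:sum} by $k$, let $k\to\infty$ and then let $M\to\infty$. The result is
$$
h+\tfrac t2(\ell-\log2)\leq\tfrac12\big(\mu(E_0)+\mu(E_1)-\mu(R_0)-\mu(R_1)\big).
$$
The set where $\fl v$ is odd has measure $\log2$, and the set where $\fl{\rho v}$ is odd has measure $\rho\log2$. Subtracting, we find
$$
\tfrac t2\log2=\tfrac12\big(\mu(E_0)+\mu(R_0)-\mu(E_1)-\mu(R_1)\big).
$$
The sum of the last two relations is $h+t\ell/2\leq\mu(E_0)-\mu(R_1)$. Finally, \eqref{eq:height} gives
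$$
h+t\ell/2\geq\min(1,t/6)(h+3\ell)\geq\min(t,6)/14.\qedhere
$$
\end{proof}

\begin{remark}
For $z=-1$ we have $h=\ell=0$, and the exceptional cells are those with $b$ odd. The inequality $h+t\ell/2\leq\mu(E_0)-\mu(R_1)$ is then an equality, so the equator is its extremal case.
\end{remark}

\begin{lemma}\label{lem:numerics}
Let $z\neq\pm1$. Then \eqref{eq:limit} fails for every $t>0$.
\end{lemma}

\begin{proof}
We have
$$
F_{0,a}=1,\qquad F_{1,a}=(a+1)(1+X),\qquad F_{c-1,0}=\frac{X^c-1}{X-1}.
$$
Thus all cells with $b\leq1$ are regular, and $T(c-1,c)$ is exceptional if and only if $z^c=1$. Assume that \eqref{eq:limit} holds.

\textit{Case 1: $t\geq1$.} The set of $v\geq2$ with $\fl v$ even has measure $1-\log2$ and contains $E_0$. If $\fl{\rho v}$ is even, then $v\in R_1$ for $1\leq v<2$, and $v\notin E_0$ for $2\leq v<3$. Hence
\begin{equation}\label{eq:case1}
\frac{\min(\rho-1,6)}{14}+\mu\{v\in[1,3):\fl{\rho v}\text{ is even}\}\leq1-\log2<0.31.
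\end{equation}
An interval $[\alpha,\beta)\subset[\rho,3\rho)$ on which the integer part is even contributes $\rho(1/\alpha-1/\beta)$ to the measure on the left. This gives the following lower bounds for the left-hand side of \eqref{eq:case1}:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\text{range} & \text{intervals used} & \text{lower bound}\\ \hline
2\leq\rho\leq\frac83 & [\rho,3),\ [4,5) & \frac{\rho-1}{14}+1-\frac\rho3+\frac\rho{20}>0.36\\
\frac83\leq\rho\leq4 & [4,5),\ [6,7) & \frac{\rho-1}{14}+\frac\rho{20}+\frac\rho{42}>0.315\\
4\leq\rho\leq6 & [6,7),\ [8,9) & \frac{\rho-1}{14}+\frac\rho{42}+\frac\rho{72}>0.36\\
6\leq\rho & \text{none} & \frac5{14}>0.35
\end{array}
$$
Each line contradicts \eqref{eq:case1}.

\textit{Case 2: $0<t\leq1$.} The cells with $c-b\geq3$ lie in the half-line $v>2/t$, which has measure $t/2$. Let $V$ be the part of this half-line where $\fl v$ is even. The translate $V+1$ lies in the same half-line and is disjoint from $V$. Since $v\geq2$ on $V$, we have $\mu(V+1)\geq\frac49\mu(V)$. It follows that $\mu(V)\leq9t/26$. Writing $m_c=\mu(T(c-1,c))$ for $c\geq2$, we deduce from \eqref{eq:limit} that
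\begin{equation}\label{eq:case2}
\frac t{14}+\delta\leq\frac{9t}{26},\qquad\text{where}\quad
\delta=\sum_{c\text{ even},\ z^c\neq1}m_c-\sum_{c\text{ odd},\ z^c=1}m_c.
\end{equation}
The number $m_c$ is the length of $(\frac1c,\frac1{c-1}]\cap(\frac\rho{c+1},\frac\rho c]$, namely
$$
m_c=\min\left(\frac1{c(c-1)},\ \frac tc,\ \frac{1+t}{c(c+1)},\ \frac{\max(0,\,2+t-tc)}{c^2-1}\right).
$$
In particular $m_c$ does not increase with $c$.

We claim that $\delta\geq m_2-m_3+m_4$. If $c$ is odd and $z^c=1$, then $z^{c-1}\neq1$, so the term $-m_c$ can be paired with the term $m_{c-1}\geq m_c$. If $z^3\neq1$, the term $m_2$ stays unpaired and $\delta\geq m_2\geq m_2-m_3+m_4$. If $z^3=1$, the term $m_2$ is paired with $-m_3$ and the term $m_4$ stays unpaired. This proves the claim. The formula for $m_c$ gives
$$
m_2-m_3+m_4=
\begin{cases}
5t/12, & 0<t\leq1/4,\\
(3+13t)/60, & 1/4\leq t\leq2/3,\\
(5t-1)/12, & 2/3\leq t\leq1,
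\end{cases}
$$
which is at least $7t/24$ in each range. Since $\frac1{14}+\frac7{24}=\frac{61}{168}>\frac9{26}$, this contradicts \eqref{eq:case2}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{th:roots}]
(1) Suppose that $x\neq0$ is a root of $C_k^{(r+1)}$ for infinitely many pairs $k,r\geq1$. Then $x=\cos\theta$ with $0<\sin\theta<1$, and $z=e^{2i\theta}\neq\pm1$ is a root of the corresponding polynomials $F_{k,r}$. Along these pairs $n\to\infty$. Lemma \ref{lem:real} gives $k+1>(1-\sin\theta)n$, and $n/r$ is bounded by Proposition \ref{prop:ratio}. So there is a subsequence on which $k\to\infty$ and $2r/k$ converges to some $t\in(0,\infty)$. Proposition \ref{prop:limit} now contradicts Lemma \ref{lem:numerics}.

(2) By Proposition \ref{prop:ratio}, the order of $e^{2i\theta}$ is bounded by an absolute constant. This leaves finitely many angles $\theta$, and (1) applies to each of them.
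\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH}]
Spherical harmonics of different degrees on $S^{d-1}$ are linearly independent. Hence \eqref{eq:harmonics} vanishes on $\Sigma_\theta$ if and only if $C_{l-m}^{(\lambda)}(\cos\theta)=0$ whenever $Y_m\neq0$, where $\lambda=m+\frac{d-1}2$. For odd $d$ the index $\lambda$ is an integer, and $\lambda\geq2$ unless $d=3$ and $m=0$.

We already know that the equator is persistent, so let $\theta\neq\pi/2$. By Theorem \ref{th:roots}\,(1), only finitely many pairs $(l,m)$ with $\lambda\geq2$ can occur. By \eqref{eq:chebyshev}, pairs with $\lambda=1$ occur only if $d=3$ and $\theta\in\pi\QQ$, and then there are infinitely many of them. This proves the first assertion.

Let $\Theta$ consist of $\pi/2$ and the finitely many angles in Theorem \ref{th:roots}\,(2). For $\theta\in\pi\QQ$ outside $\Theta$, no pair with $\lambda\geq2$ occurs. Applying this to the homogeneous parts of a function in $\mathcal H_d(\theta)$, we obtain the second assertion.
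\end{proof}

\end{document}
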